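\documentclass[12pt, a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\Delta}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\title{Arbitrary total $Q$-curvature on $\R^n$ without blow-up analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Hyder's theorem that for $n\geq5$ the problem
$$(-\D)^\frac n2u=Qe^{nu}\quad\text{in }\R^{n},\qquad \int_{\R^{n}}Qe^{nu}dx=\kappa,$$
is solvable for every $\kappa>0$, with the same class of curvatures $Q$ and the same asymptotic description of the solution. The blow-up analysis and the classification theorem used in the original proof are replaced by one explicit pointwise inequality, which provides an invariant convex set for Schauder's theorem. The argument also gives Hyder's companion result for rapidly decaying $Q$ and $n\geq3$, with one hypothesis fewer.
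\end{abstract}

\section{Introduction}

Given $Q\in C^0(\R^n)$ and $\kappa\in(0,\infty)$, we look for a function $u$ with
\begin{align}\label{eq-1}
(-\D)^\frac n2u=Qe^{nu}\quad\text{in }\R^{n},\qquad \int_{\R^{n}}Qe^{nu}dx=\kappa .
\end{align}
(The meaning of the equation in odd dimension is recalled in Definition \ref{def-op}.) In geometric terms, we ask for a conformal metric $e^{2u}|dx|^2$ whose $Q$-curvature is $Q$ and whose total $Q$-curvature is $\kappa$.

The model case is the curvature of the round sphere,
\begin{align}\label{eq-2}
(-\D)^\frac n2u=(n-1)!\,e^{nu}\quad\text{in }\R^{n},\qquad (n-1)!\int_{\R^{n}}e^{nu}dx=\kappa .
\end{align}
For $\kappa=\Lambda_1:=(n-1)!|S^n|$ it has the \emph{spherical} solutions $\log\frac{2\lambda}{1+\lambda^2|x-x_0|^2}$, where $\lambda>0$ and $x_0\in\R^n$. We recall two results for context; neither is used in our proofs.

\medskip
\noindent\textbf{Theorem A} (\cite{Lin, Xu, LM, JMMX, Hyd}) \emph{For $n\geq3$, every solution of \eqref{eq-2} has an expansion
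\begin{align}\label{behavior}
u(x)=-\frac{2\kappa}{\Lambda_1}\log |x|+P(x)+o(\log|x|)\quad\text{as }|x|\to\infty,
\end{align}
in which $P$ is a polynomial with $\deg P\leq n-1$ and $\sup P<\infty$. The spherical solutions are exactly those with constant $P$. In dimensions $3$ and $4$ one always has $\kappa\leq\Lambda_1$.}

\medskip
Non-spherical solutions with $\kappa<\Lambda_1$ were found by Chang-Chen \cite{CC}, and in this range even the polynomial can be chosen.

\medskip
\noindent\textbf{Theorem B} (\cite{W-Y, H-M, A-H}) \emph{If $n\geq3$ and $0<\kappa<\Lambda_1$, then any polynomial $P$ with $\deg P\leq n-1$ which tends to $-\infty$ at infinity occurs in \eqref{behavior} for some solution of \eqref{eq-2}.}

\medskip
The bound $\kappa\leq\Lambda_1$ fails in higher dimension. By ODE methods, Martinazzi \cite{LM-vol} obtained arbitrarily large values of $\kappa$ for $n=6$, and Huang-Ye \cite{HD} obtained all positive values for $n=6,10,14,\dots$. Hyder \cite{H} then settled all dimensions $n\geq5$ with the following theorem, of which we give a new proof.

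\begin{thm}[{\cite[Theorem 1.1]{H}}]\label{thm-1}
Suppose that $n\geq 5$, that $P$ is a polynomial with $\deg P\leq n-1$, and that $Q\in C^0(\R^n)$ is non-negative with $Q(0)>0$. Suppose also that $Qe^{nP}$ is radial and bounded. Then, given any $\kappa>0$, one can find a radial function $v\in C^{n-1}(\R^n)$ with $\D v(0)<0$ and a constant $c_v$ such that
$$u:=P+v+c_v-|x|^4$$
solves \eqref{eq-1} and
\begin{align}\label{asymp-v}
v(x)=-\frac{2\kappa}{\Lambda_1}\log|x|+\frac{1}{2n}\D v(0)(|x|^4-|x|^2)+o(1)\quad\text{as }|x|\to\infty .
\end{align}
In particular, with $c_1:=-\frac1{2n}\D v(0)>0$ and $c_2:=c_1+1$,
\begin{align}\label{asymp-u}
u(x)=-\frac{2\kappa}{\Lambda_1}\log|x|+P(x)+c_1|x|^2-c_2|x|^4+c_v+o(1)\quad\text{as }|x|\to\infty .
\end{align}
\end{thm}

In the arXiv version of \cite{H} the constant $c_v$ is missing from the statement of \eqref{asymp-u}, but it is present in the formula proved there. It cannot be left out, see Remark \ref{rem-const}. The choice $P=0$, $Q=(n-1)!$ gives:

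\begin{cor}
If $n\geq5$, Problem \eqref{eq-2} has a radial solution for each $\kappa>0$.
\end{cor}

When $Q$ decays fast, the quartic terms are not needed and the same proof works for $n\geq3$.

\begin{thm}\label{thm-2}
Suppose that $n\geq3$, that $Q\in C^0(\R^n)$ is radial and non-negative with $Q(0)>0$, and that $Qe^{\lambda|x|^2}\in L^1(\R^n)$ for all $\lambda>0$. Then \eqref{eq-1} has a radial solution for each $\kappa>0$.
\end{thm}

This is the second existence theorem of \cite{H}, where it is assumed in addition that $\int_{B_1(x)}Q(y)|x-y|^{1-n}dy\to0$ as $|x|\to\infty$.

\medskip
Let us compare the two proofs. Put $\gamma_n:=\Lambda_1/2$. Modifying the fixed point scheme of Wei-Ye \cite{W-Y} and Hyder-Martinazzi \cite{H-M}, Hyder finds $v$ as a solution of
\begin{align}\label{eqv}
v(x)=\frac1{\gamma_n}\int_{\R^n}\log\left(\frac1{|x-y|}\right)f(y)dy+\frac{|\D v(0)|}{2n}(|x|^2-|x|^4),\qquad f=Qe^{nu}.
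\end{align}
He applies the Leray-Schauder theorem in a weighted $C^{n-1}$ space, and most of the work goes into the a priori bound. This is proved by contradiction, through a blow-up analysis at two different scales. It requires elliptic estimates, their non-local counterparts for odd $n$, and Theorem A to identify the limit. The later papers \cite{HM-glue, HYZ, GH} refer to \cite{H} for the result, and we know of no other proof.

We keep equation \eqref{eqv}. The idea of tying the polynomial term to $\D v(0)$ is Hyder's, and he also uses that the logarithmic potential of a radial density decreases with $|x|$. We take the density $f$ as the unknown, as is customary for mean field equations (see \cite{CLMP, CK}). The coefficient $a$ of $|x|^2-|x|^4$ is then a fixed multiple of $\int f|y|^{-2}dy$.

The new step is the following. By the Cauchy-Schwarz inequality, the potential of $f$ drops by at most $C\sqrt a$ across the unit ball, whereas the polynomial term rises by a multiple of $a$. Hence, after exponentiating and normalizing the mass, we get a density which is bounded near the origin \emph{independently of $f$} (Lemma \ref{key}). This produces an invariant convex set, and Schauder's theorem applies directly. There is no homotopy, rescaling or limit equation, and the parity of $n$ matters only in the standard linear facts collected in the appendix.

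\section{Proof of Theorem \ref{thm-1}}\label{sec-2}

For even $n$ the equation is understood in the sense of distributions. For odd $n$ we use the same notion of solution as \cite{H}.

\begin{defn}\label{def-op}
For $n$ odd and $f\in L^1(\R^n)$, a function $u\in W^{n-1,1}_{loc}(\R^n)$ solves $(-\D)^\frac n2u=f$ if $(1+|x|^{n+1})^{-1}\D^\frac{n-1}2u\in L^1(\R^n)$ and
$$\int_{\R^n}(-\D)^\frac{n-1}2u\,(-\D)^\frac12\vp\, dx=\int_{\R^n}f\vp\, dx$$
for all $\vp$ in the Schwartz space $\s(\R^n)$.
\end{defn}

Fix $\kappa>0$ and set
$$K:=Qe^{nP}e^{-n|x|^4},\qquad p(x):=|x|^2-|x|^4,\qquad p^+:=\max\{p,0\}.$$
The three lemmas below use only that $n\geq3$ and that $K$ and $p$ are continuous radial functions with
\begin{equation}\label{hyp}
\begin{gathered}
K\geq0,\qquad K(0)>0,\qquad Ke^{\lambda p^+}\in L^1(\R^n)\ \text{ for all }\lambda>0,\\
0<p(x)\leq|x|^2\ \text{ for }0<|x|<1 .
\end{gathered}
\end{equation}

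Consider the convex set of densities
$$\cD:=\left\{f\in L^1(\R^n)\cap L^\infty_{loc}(\R^n):\ f\text{ is radial},\ f\geq0,\ \int_{\R^n}f\,dx=\kappa\right\}.$$
With $b_n:=\frac{n-2}{4n\gamma_n}$, we associate to $f\in\cD$ a radial function and a positive number,
\begin{align}\label{def-w}
w_f(x):=\frac1{\gamma_n}\int_{\R^n}\log\left(\frac{|y|}{|x-y|}\right)f(y)dy,\qquad a_f:=b_n\int_{\R^n}\frac{f(y)}{|y|^2}dy .
\end{align}
Differentiation under the integral sign (Lemma \ref{linear}) shows that $w_f\in C^{n-1}(\R^n)$ and
\begin{align}\label{lap}
\D w_f(x)=-\frac{n-2}{\gamma_n}\int_{\R^n}\frac{f(y)}{|x-y|^2}dy<0,\qquad \D w_f(0)=-4na_f .
\end{align}

\begin{lem}\label{potential}
Let $\beta:=\gamma_n^{-1}\sqrt{\kappa/b_n}$. Then for all $f\in\cD$ and $x\in\R^n$,
$$-\beta\sqrt{a_f}\,|x|\leq w_f(x)\leq0 .$$
\end{lem}

\begin{proof}
The function $w_f$ is superharmonic and constant on $\partial B_{|x|}$, so the minimum principle gives $w_f(x)\leq w_f(0)=0$. Next, $\log\frac{|x-y|}{|y|}\leq\log\big(1+\frac{|x|}{|y|}\big)\leq\frac{|x|}{|y|}$. Hence, by the Cauchy-Schwarz inequality,
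\[
-w_f(x)\leq\frac{|x|}{\gamma_n}\int_{\R^n}\frac{f(y)}{|y|}dy\leq\frac{|x|}{\gamma_n}\left(\kappa\int_{\R^n}\frac{f(y)}{|y|^2}dy\right)^\frac12=\beta\sqrt{a_f}\,|x| .\qedhere
\]
\end{proof}

Since $w_f\leq0$, by \eqref{hyp} we can define $T:\cD\to\cD$ by
$$Tf:=\frac{\kappa}{Z_f}\,Ke^{n(w_f+a_fp)},\qquad Z_f:=\int_{\R^n}Ke^{n(w_f+a_fp)}dx\in(0,\infty).$$
The next lemma takes the place of the blow-up analysis.

\begin{lem}\label{key}
There are constants $M,A>0$ such that every $f\in\cD$ satisfies
$$Tf\leq MKe^{na_fp}\quad\text{in }\R^n,\qquad\text{and}\qquad a_{Tf}\leq A .$$
\end{lem}

\begin{proof}
By \eqref{hyp} we can fix $\delta\in(0,1)$ so small that
$$m:=\int_EK\,dx>0,\qquad\text{where }E:=\{x\in B_1:\ p(x)\geq2\delta^2\}.$$
On $E$, Lemma \ref{potential} gives
$$w_f+a_fp\geq2\delta^2a_f-\beta\sqrt{a_f}\geq\delta^2a_f-\frac{\beta^2}{4\delta^2}.$$
Integrating over $E$, we get $Z_f\geq\frac\kappa M e^{n\delta^2a_f}$ with $M:=\frac\kappa m e^{n\beta^2/(4\delta^2)}$. As $w_f\leq0$, it follows that
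\begin{align}\label{main-est}
Tf\leq MKe^{na_f(p-\delta^2)}\quad\text{in }\R^n .
\end{align}
This implies the first claim. On $B_\delta$ we have $p\leq\delta^2$, so \eqref{main-est} gives $Tf\leq MK$ there, whatever the value of $a_f$. Since $Tf$ has integral $\kappa$,
\[
a_{Tf}\leq b_n\left(M\int_{B_\delta}\frac{K(y)}{|y|^2}dy+\frac\kappa{\delta^2}\right)=:A .\qedhere
\]
\end{proof}

We now introduce a continuous integrable function and a convex subset of $L^1(\R^n)$:
$$G:=MKe^{nAp^+},\qquad \cC:=\{f\in\cD:\ a_f\leq A,\ f\leq G\}.$$

\begin{lem}\label{fixed}
The map $T$ has a fixed point in $\cC$.
\end{lem}

\begin{proof}
By Lemma \ref{key}, $Tf\in\cC$ whenever $f\in\cD$ and $a_f\leq A$. Thus $T(\cC)\subset\cC$ and $T(T(\cD))\subset\cC$; in particular $\cC$ is not empty. In order to apply Schauder's theorem (Lemma \ref{schauder}) in $L^1(\R^n)$, it remains to check that $T(\cC)$ is relatively compact, $\cC$ is closed, and $T$ is continuous on $\cC$.

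Let $(f_k)$ be a sequence in $\cC$, and write $f_k=Gg_k$ with $g_k$ radial and $0\leq g_k\leq1$. Along a subsequence, $g_k$ converges weakly$^*$ in $L^\infty(\R^n)$ to a radial function $g$ with $0\leq g\leq1$. Put $f:=Gg$. Testing against the integrable functions $G(y)$, $G(y)|y|^{-2}$ and $G(y)\log\frac{|y|}{|x-y|}$, we obtain
$$\int_{\R^n}f\,dy=\kappa,\qquad a_{f_k}\to a_f,\qquad w_{f_k}(x)\to w_f(x)\quad\text{for every }x\in\R^n .$$
In particular $f\in\cC$. The functions $Ke^{n(w_{f_k}+a_{f_k}p)}$ converge pointwise and are bounded by $G/M$. By dominated convergence, $Z_{f_k}\to Z_f>0$ and $Tf_k\to Tf$ in $L^1(\R^n)$ along the subsequence. So $T(\cC)$ is relatively compact.

If the original sequence converges in $L^1(\R^n)$, its limit must be $f$, and therefore $\cC$ is closed. In that case the above argument applies to every subsequence, with the same $f$. Hence $Tf_k\to Tf$ along the whole sequence, and $T$ is continuous on $\cC$.
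\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Let $f=Tf$ be given by Lemma \ref{fixed}. Since $p^+$ and $Qe^{nP}$ are bounded, $f\leq G\leq Ce^{-|x|^4}$. Define
\begin{align}\label{def-v}
v(x):=\frac1{\gamma_n}\int_{\R^n}\log\left(\frac1{|x-y|}\right)f(y)dy+a_f(|x|^2-|x|^4).
\end{align}
This function differs from $w_f+a_fp$ by a constant. Thus $v\in C^{n-1}(\R^n)$ is radial, and the identity $f=Tf$ reads $f=Ke^{n(v+c_v)}$ for some $c_v\in\R$. For $u:=P+v+c_v-|x|^4$ we therefore have
$$Qe^{nu}=f,\qquad\int_{\R^n}Qe^{nu}dx=\kappa .$$
Because $n\geq5$, the polynomial $u-w_f$ has degree at most $n-1$, so $(-\D)^\frac n2u=f$ by Lemma \ref{linear}(ii). Hence $u$ solves \eqref{eq-1}. Finally, by \eqref{lap},
$$\D v(0)=-4na_f+2na_f=-2na_f<0 .$$
The last term of \eqref{def-v} is thus $\frac1{2n}\D v(0)(|x|^4-|x|^2)$. Since $\kappa/\gamma_n=2\kappa/\Lambda_1$, Lemma \ref{linear}(iii) gives \eqref{asymp-v}, and \eqref{asymp-u} follows.
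\end{proof}

\begin{rem}\label{rem-const}
One cannot also require $c_v=0$ in Theorem \ref{thm-1}. Indeed, let $u,v,c_v$ be any triple as in the theorem for the curvature $sQ$, where $s>0$, and keep $K$, $T$ and $\cC$ as defined for $Q$. Then $f:=sKe^{n(v+c_v)}$ lies in $\cD$ and is $O(e^{-|x|^4})$. By \eqref{asymp-v} and Lemma \ref{linear}, the function
$$h:=v-c_1p+\gamma_n^{-1}\log|\cdot|*f$$
solves $(-\D)^\frac n2h=0$ and tends to $0$ at infinity. Its Fourier transform is supported at the origin, so $h$ is a polynomial, and hence $h=0$. From $\D h(0)=0$ we get $c_1=a_f$. Thus \eqref{def-v} holds and $f=Tf=T(Tf)\in\cC$. Now $f\leq G$ gives $v\geq-C$ on $B_1$, with $C$ independent of $s$. Therefore $\kappa\geq se^{n(c_v-C)}\int_{B_1}K\,dx$, which forces $c_v<0$ for large $s$.
\end{rem}

\section{Proof of Theorem \ref{thm-2}}

This time we take $K:=Q$ and $p(x):=|x|^2$. The hypotheses of the theorem give \eqref{hyp}, so Lemma \ref{fixed} provides $f\in\cD$ with $f=Tf$. The radial function
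$$u:=w_f+a_f|x|^2+\frac1n\log\frac\kappa{Z_f}$$
satisfies $Qe^{nu}=Tf=f$, and $f$ has integral $\kappa$. As $u-w_f$ is a polynomial of degree $2\leq n-1$, Lemma \ref{linear}(ii) shows that $u$ solves \eqref{eq-1}. \qed

\appendix
\section{Appendix}

We use Schauder's theorem in the following form.

\begin{lem}[Corollary 11.2 in \cite{G-T}]\label{schauder}
A continuous map of a non-empty closed convex subset of a Banach space into itself has a fixed point, provided its image is relatively compact.
\end{lem}

The facts about logarithmic potentials used above are standard (compare \cite{LM, Hyd} and \cite[Section 2]{HYZ}). We include the proof for completeness.

\begin{lem}\label{linear}
Let $n\geq3$ and $f\in L^1(\R^n)\cap L^\infty_{loc}(\R^n)$, and define $w_f$ by \eqref{def-w}.
\begin{itemize}
\item[(i)] We have $w_f\in C^{n-1}(\R^n)$, and derivatives up to order $n-1$ may be taken under the integral sign.
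\item[(ii)] For every polynomial $q$ with $\deg q\leq n-1$ we have $(-\D)^\frac n2(w_f+q)=f$.
\item[(iii)] If $|f|\leq Ce^{-|x|^4}$, then
$$\int_{\R^n}\log\left(\frac{|x|}{|x-y|}\right)f(y)dy\to0\quad\text{as }|x|\to\infty .$$
\end{itemize}
\end{lem}

\begin{proof}
(i) Fix $R>0$ and split the integral at $|y|=2R$. Up to an additive constant, the inner part is the convolution of $-\gamma_n^{-1}\log|\cdot|\in W^{n-1,1}_{loc}(\R^n)$ with a bounded function of compact support. In the outer part, the kernel and each of its $x$-derivatives are bounded for $x\in B_R$. So both parts have the stated properties in $B_R$.

(ii) For even $n$ this follows from Fubini's theorem, from $\D^\frac n2q=0$, and from the classical identity $(-\D)^\frac n2\log\frac1{|x|}=\gamma_n\delta_0$ (see \cite{LM}).

Let $n$ be odd. Using (i) and the formulas $-\D\log\frac1{|x|}=(n-2)|x|^{-2}$ and $-\D|x|^{-j}=j(n-2-j)|x|^{-j-2}$, we find
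$$(-\D)^\frac{n-1}2(w_f+q)=\Phi*f+c,\qquad\Phi(x):=\frac{(n-2)!}{\gamma_n}|x|^{1-n}=\frac{\Gamma(\frac{n-1}2)}{2\pi^{\frac{n+1}2}}|x|^{1-n},$$
for a constant $c$. Since $\Phi\in L^1+L^\infty$, also $\Phi*|f|\in L^1+L^\infty$, which gives the integrability required in Definition \ref{def-op}. For $\vp\in\s(\R^n)$ the function $\psi:=(-\D)^\frac12\vp$ belongs to $L^1\cap L^\infty$ and has integral zero. Moreover $\Phi*\psi=\vp$, because $\Phi$ is the Riesz kernel of order one (see \cite[Chapter V, \S1]{Stein}). By Fubini's theorem,
$$\int_{\R^n}(\Phi*f+c)\,\psi\,dx=\int_{\R^n}f\,(\Phi*\psi)\,dx=\int_{\R^n}f\vp\,dx .$$

(iii) Put $t:=|x-y|/|x|$. Where $t\geq\frac12$ we have $|\log t|\leq2|t-1|\leq2|y|/|x|$. Where $t<\frac12$ we have $|y|\geq|x|/2$, and $\int_{\{t<1/2\}}|\log t|\,dy=C|x|^n$. The integral is therefore bounded in absolute value by
\[
\frac2{|x|}\int_{\R^n}|y||f(y)|dy+C|x|^ne^{-|x|^4/16},
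\]
which tends to $0$.
\end{proof}

\end{document}
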